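\documentclass[12pt]{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Reduction numbers of initial ideals]{Reduction numbers of initial ideals \\ via a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Conca and Trung that the reduction number cannot drop on passing to an initial ideal. The proof consists in expanding one determinant, and it treats term orders and arbitrary weights at the same time. It uses no flat family, no extension of the base field and no generic initial ideal.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $k$ is an infinite field, $R = k[x_1,\ldots,x_m]$, and $I$ is a proper homogeneous ideal of $R$ with $d = \dim R/I$. Linear forms $y_1,\ldots,y_d$ generate a {\it minimal reduction} of $R/I$ if $R/I$ is a finite module over $k[y_1,\ldots,y_d]$. The largest degree of a minimal generator of this module is the top degree of $R/(I,y_1,\ldots,y_d)$. Its least value over all minimal reductions is the {\it reduction number} $r(R/I)$. In other words, for $n \ge 1$,
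\begin{equation}\label{def}
r(R/I) < n \iff I_n + (y_1,\ldots,y_d)_n = R_n \ \text{ for some } y_1,\ldots,y_d \in R_1.
\end{equation}

The inequality $r(R/I) \le r(R/\ini(I))$, for the initial ideal under any term order, was proposed by Vasconcelos [V, Conjecture 7.2]. Bresinsky and Hoa [BH] obtained it in generic coordinates, and Conca [C] and Trung [T] independently proved it in general. Trung's theorem [T, Theorem 3.3] says that
$$r(R/I) \le r(R/\ini_\lambda(I))$$
for every linear map $\lambda: \mathbb Z^m \to \mathbb Z$. The purpose of this note is to give a simpler proof of this theorem and of the conjecture.

The earlier proofs compare the two ideals through auxiliary objects. Trung lifts a reduction to a flat family over $k[t]_{(t)}$ and moves it to the fiber over $k(t)$. He then returns to $k$ by means of his characterization of $r(R/I)$ through generic reductions. For a term order he needs, in addition, a weight with the same initial ideal. Conca passes to the reverse lexicographic generic initial ideals of $I$ and of $\ini(I)$, and compares them monomial by monomial using exterior powers. The conjecture also follows from an inequality of Caviglia and Murai for Tor modules [CM, Lemma 2.4], which rests on the flat family and the structure of modules over $k[t]$.

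We shall work with one reduction, in one degree, over $k$ itself. If $J$ gives a minimal reduction of $R/\ini_\lambda(I)$, a determinant on $R_n/J_n$ shows that $J$ gives one of $R/I$ after the variables are rescaled. Two ideas are borrowed. Rescaling the variables underlies the usual Gr\"obner degeneration [E, 15.8] and is used in [T] and [CM]. The reason why the determinant does not vanish, that terms of highest weight cannot cancel against lower ones, is the idea of [C, Lemma 1.5]. The simplification comes from applying this idea directly modulo $J$, which makes all the constructions above unnecessary. No novelty is claimed for the statements.

Section 1 fixes the notation and recalls, with proof, a textbook lemma on initial ideals. Section 2 contains the proof of the theorem. In Section 3 we note that Conca's inequality for Hilbert functions follows as well.

\section{Initial ideals}

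Let $\lambda: \mathbb Z^m \to \Gamma$ be a homomorphism to a totally ordered abelian group. A monomial or term with exponent $a \in \mathbb N^m$ is said to have {\it weight} $\lambda(a)$. For $0 \ne f \in R$, let $b(f)$ be the largest weight of a term of $f$, and let $\ini_\lambda(f)$ be the sum of the terms of that weight. The initial forms $\ini_\lambda(f)$ with $0 \neq f \in I$ generate the ideal $\ini_\lambda(I)$.

The case $\Gamma = \mathbb Z$ is the setting of [T, Theorem 3.3]; the weights may be zero or negative, and different monomials may have the same weight. A term order is the case where $\lambda$ is the identity of $\mathbb Z^m$, ordered by declaring $p-q > 0$ if $x^p > x^q$ ($p,q \in \mathbb N^m$).

\begin{Lemma}\label{basic}
{\rm (i)} The ideal $\ini_\lambda(I)$ is homogeneous, and $\ini_\lambda(I)_n$ is spanned over $k$ by the initial forms of the non-zero elements of $I_n$.\par
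\noindent {\rm (ii)} $\dim R/\ini_\lambda(I) = d$.
\end{Lemma}

\begin{proof}
Since $x^a\ini_\lambda(f) = \ini_\lambda(x^af)$, the initial forms of elements of $I$ span $\ini_\lambda(I)$ over $k$. Each $\ini_\lambda(f)$ is the sum of the initial forms of some of the homogeneous components of $f$, and these components lie in $I$. This gives (i).

Let $\gamma_1 < \cdots < \gamma_e$ be the weights occurring in degree $n$. Let $V_j$ be the space of forms in $I_n$ whose terms all have weight at most $\gamma_j$, and put $V_0 = 0$. By (i), taking the part of weight $\gamma_j$ maps $V_j/V_{j-1}$ isomorphically onto the part of weight $\gamma_j$ of $\ini_\lambda(I)_n$. Summing over $j$ gives $\dim_k I_n = \dim_k \ini_\lambda(I)_n$. The two quotient rings thus have the same Hilbert function, hence the same dimension.
\end{proof}

\section{Rescaling a minimal reduction}

For $c = (c_1,\ldots,c_m) \in (k^*)^m$ let $\phi_c$ be the graded automorphism of $R$ with $\phi_c(x_j) = c_jx_j$. We call $\phi_c$ a {\it rescaling}. Its inverse is again a rescaling.

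\begin{Lemma}\label{rescale}
Let $W$ be a subspace of $R_n$ with $\ini_\lambda(I)_n + W = R_n$. Then $I_n + \phi(W) = R_n$ for some rescaling $\phi$.
\end{Lemma}

\begin{proof}
We may assume that $W \ne R_n$. By Lemma \ref{basic}(i) there are $f_1,\ldots,f_s \in I_n$ whose initial forms give a basis of $R_n/W$. For $g_1,\ldots,g_s \in R_n$ let $[g_1,\ldots,g_s]$ be the determinant of their classes with respect to this basis.

Write $f_i = \sum_a f_{i,a}$ as the sum of its non-zero terms, where $f_{i,a}$ has exponent $a$. Then $\phi_c(f_i) = \sum_a c^af_{i,a}$. By multilinearity, $[\phi_c(f_1),\ldots,\phi_c(f_s)]$ is the value at $c$ of the polynomial
$$P = \sum_{a_1,\ldots,a_s}[f_{1,a_1},\ldots,f_{s,a_s}]\,t^{a_1+\cdots+a_s} \in k[t_1,\ldots,t_m].$$
In this sum $\lambda(a_i) \le b(f_i)$ for all $i$. So $t^{a_1+\cdots+a_s}$ has weight $b(f_1)+\cdots+b(f_s)$ exactly when every $f_{i,a_i}$ is a term of $\ini_\lambda(f_i)$. The coefficients in $P$ of the monomials of this weight therefore add up to
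$$[\ini_\lambda(f_1),\ldots,\ini_\lambda(f_s)] = 1.$$
In particular $P \ne 0$. As $k$ is infinite, there is $c \in k^m$ with $c_1\cdots c_mP(c) \ne 0$. For this $c$ the forms $\phi_c(f_i)$ span $R_n/W$, so that $\phi_c(I_n)+W = R_n$. Now apply $\phi = \phi_c^{-1}$.
\end{proof}

\begin{Theorem}\label{main}
For every $\lambda$ as in Section 1,
$$r(R/I) \le r(R/\ini_\lambda(I)).$$
In particular, the inequality holds for every linear map $\mathbb Z^m \to \mathbb Z$ and for every term order.
\end{Theorem}

\begin{proof}
Put $n = r(R/\ini_\lambda(I))+1$. By \eqref{def} and Lemma \ref{basic}(ii) there is an ideal $J$ generated by $d$ linear forms with $\ini_\lambda(I)_n + J_n = R_n$. Lemma \ref{rescale} gives a rescaling $\phi$ with $I_n + \phi(J)_n = R_n$. Since $\phi(J)$ is also generated by $d$ linear forms, $r(R/I) < n$.
\end{proof}

This proves [T, Theorem 3.3] and [T, Corollary 3.4], the latter being the conjecture of Vasconcelos. The next example shows that Lemma \ref{rescale} needs both the rescaling and an assumption on the size of $k$.

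\begin{Example}{\rm
Let $R = k[x,y]$ and $I = (f)$ with $f = x^2y+xy^2$. For a term order with $x > y$ we have $\ini(I) = (x^2y)$. The form $x+y$ generates a minimal reduction of $R/\ini(I)$, but not of $R/I$, because it divides $f$. Modulo $W = (x+y)R_2$ we have $xy^2 \equiv -x^2y$, so that
$$P = t_1^2t_2 - t_1t_2^2.$$
Thus $c \in (k^*)^2$ can be used if and only if $c_1 \ne c_2$. Over the field with two elements there is no such $c$, and in fact every non-zero linear form divides $f$.
}\end{Example}

\section{Hilbert functions}

Since the subspace $W$ in Lemma \ref{rescale} is arbitrary, the lemma also applies to ideals which are not reductions.

\begin{Corollary}\label{Hilbert}
For every homogeneous ideal $J$ of $R$ and every $n \ge 0$ there is a rescaling $\phi$ such that
$$\dim_k \big(R/(I+\phi(J))\big)_n \le \dim_k \big(R/(\ini_\lambda(I)+J)\big)_n.$$
\end{Corollary}

\begin{proof}
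Let $U$ be a complement of $\ini_\lambda(I)_n+J_n$ in $R_n$, so that the right-hand side equals $\dim_k U$. Lemma \ref{rescale}, applied to $W = J_n+U$, gives $I_n + \phi(J)_n+\phi(U) = R_n$. Hence the left-hand side is at most $\dim_k U$.
\end{proof}

For non-negative integral weights, Corollary \ref{Hilbert} is contained in the $\operatorname{Tor}_0$ case of [CM, Lemma 2.4]. It also yields [C, Theorem 1.1], which says that $\phi$ can be omitted when $J$ is generated by $p$ generic linear forms. Indeed, $\dim_k(I+J)_n$ is the rank of a matrix whose entries are polynomials in the coefficients of the $p$ forms. This rank is largest for generic forms, and so $\dim_k(I+J)_n \ge \dim_k(I+\phi(J))_n$.

\section*{References}

\noindent [BH] H.~Bresinsky and L.~T.~Hoa, On the reduction number of some graded algebras, Proc. Amer. Math. Soc. 127 (1999), 1257--1263.\par

\noindent [CM] G.~Caviglia and S.~Murai, On Hilbert functions of general intersections of ideals, arXiv:1303.6030.\par

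\noindent [C] A.~Conca, Reduction numbers and initial ideals, Proc. Amer. Math. Soc. 131 (2003), 1015--1020; arXiv:math/0210064.\par

\noindent [E] D.~Eisenbud, Commutative algebra with a view toward algebraic geometry, Graduate Texts in Math. 150, Springer, 1995.\par

\noindent [T] N.~V.~Trung, Constructive characterization of the reduction numbers, Compositio Math. 137 (2003), 99--113; arXiv:math/0209375.\par

\noindent [V] W.~Vasconcelos, Cohomological degrees of graded modules, in: Six lectures on commutative algebra (Bellaterra, 1996), 345--392, Progr. Math. 166, Birkh\"auser, Basel, 1998.\par

\end{document}
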